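# A proof of noise-induced chaos and complexity in a red blood cell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a red blood cell with shape memory in a sinusoidal shear flow whose phase is driven by band-limited $1/f$ noise. Noise-induced chaos has been reported in this system from the 0–1 test. We prove that it occurs in the sense of a positive Lyapunov exponent, for every aspect ratio and every positive noise strength. It occurs for weakly elastic cells, on a set of viscosity ratios that has density one on the tumbling side of the Keller–Skalak threshold, and we find the asymptotic value of the exponent. At small strain amplitude the same cells are not chaotic without noise, and the noise raises their recurrence entropy from zero to a positive value. We also show that the 0–1 test alone cannot establish these conclusions.

## 1 Introduction

A red blood cell (RBC) in shear flow can tumble, or it can keep its orientation while its membrane circulates (tank-treading). Keller and Skalak [1] described both motions by two angles. The shape memory of the membrane was added in [2,3], and the resulting model was solved asymptotically for nearly spherical cells in [4]. Under sinusoidal shear, chaos has been seen in experiments and in numerical solutions of the model [5], and in simulations of deformable cells [6]. Multistability and thermal noise were studied numerically in [7].

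Yan, Mukherjee and Saha [8] added $1/f$ noise of strength $K$ to the phase of the flow. Using the 0–1 test, they reported chaos for aspect ratios between $1/4$ and $3/8$ once $K$ exceeds about $0.05$, and none at $K=0$. However, the test responds to the power spectrum of a signal [9] and can classify noise as chaos [10]. It does not decide whether two nearby cells in the *same* flow separate exponentially. That is decided by the Lyapunov exponent, and we know of no earlier proof that noise makes it positive in this model.

Such proofs exist for other systems, including the Hopf normal form [11,12] and planar Hamiltonian systems [13]. Closest in method are the second-order expansions for perturbed random isometries and group actions [14–16]. For dissipative perturbations, these expansions do not by themselves give a positive exponent. We combine the perturbed test function method [17] with Khasminskii's formula [18]. The main new step is to determine the sign of the resulting coefficient.

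Complexity was measured in [8] by a numerically computed recurrence entropy. We use a recurrence entropy of the type introduced in [19], whose positivity implies positive topological entropy.

The article is arranged as follows. Section 2 describes the system, proves the existence of chaotic and non-chaotic regimes, and examines the 0–1 test. Section 3 treats complexity. Section 4 summarizes the results and their limits.

## 2 Establishing noise-induced chaos in the blood flow

### 2.1 The stochastic system

Let $x$ be the inclination of the cell and $y$ the phase of its membrane. The system of [8] is

$$
\dot x=\frac{\gamma}{2}(A\cos2x-1)-B\dot y,\qquad \dot y=C(\dot\gamma_aD\sin2y-\gamma\cos2x),\qquad \dot z=\nu+K\Phi, \tag{1}
$$

where $\gamma=\dot\gamma_a\sin z$ and $\dot\gamma_a,\nu>0$. With the aspect ratio $\alpha=a_2/a_1\in(0,1)$,

$$
A=\frac{1-\alpha^2}{1+\alpha^2},\qquad B=\frac{2\alpha}{1+\alpha^2}.
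$$

The coefficient $C$ is set by the viscosity ratio. The rate $\varepsilon=-2C\dot\gamma_aD$ is proportional to the membrane shear modulus and does not depend on $\dot\gamma_a$. We take $C$ and $\varepsilon\ge0$ as parameters. Physical cells have $C>0$ and $D<0$ [4, Eq. (3)]; the expression for $C$ printed in [8] has the opposite sign.

Put $\theta=2x$, $\varphi=2y$ and $a=A+2BC$. On the torus, (1) becomes

$$
\frac{d}{dt}\binom{\theta}{\varphi}=\gamma F+\varepsilon G,\qquad F=\binom{a\cos\theta-1}{-2C\cos\theta},\qquad G=\sin\varphi\binom{B}{-1}. \tag{2}
$$

Write $S_t$ for its flow map. The Keller–Skalak threshold is $a=1$, that is, $C=\alpha/2$. Cells with $0<a<1$ tumble.

A $1/f$ spectrum is not integrable and must be cut off. We use the standard superposition of stationary Ornstein–Uhlenbeck processes, driven by independent Brownian motions:

$$
\Phi=\sum_{j=1}^m\Phi_j,\qquad d\Phi_j=-r_j\Phi_j\,dt+\sqrt{2r_j}\,d\mathsf B_j .
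$$

When the $r_j$ form an increasing geometric sequence, the spectrum is of order $1/f$ on $[r_1,r_m]$, which may span any number of decades. The proofs allow any $m\ge1$ and any $r_j>0$.

The process $X=(\Phi_1,\dots,\Phi_m,z\bmod2\pi)$ is Markov. Its invariant law is Gaussian in the $\Phi_j$ and uniform in $z$, and $\langle\cdot\rangle$ denotes expectation when $X$ starts from this law. The strain is $s(t)=\int_0^t\gamma\,du$. For $K>0$ define

$$
R(\omega)=\int_0^\infty\langle\cos\omega s(t)\rangle\,dt\quad(\omega\ne0),\qquad \sigma^2=\lim_{t\to\infty}\frac{\langle s(t)^2\rangle}{t}.
$$

Lemma 1 shows that both are finite and positive.

### 2.2 Chaotic and non-chaotic dynamics

For $0<a<1$ put

$$
\Omega=\sqrt{1-a^2},\qquad \kappa=\frac{2C}{a},\qquad \rho=\frac{\kappa(1-\Omega)}{\Omega}.
$$

**Theorem 1.** *Let $K>0$, $0<a<1$, $C\ne0$ and $2\rho\notin\mathbb Z$. There are a number $\lambda_0$, given by (8), and a constant $c_1$ with the following property. For $0<\varepsilon\le1$, every initial state $q$ and every tangent vector $\delta\ne0$, almost surely*

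$$
\limsup_{t\to\infty}\Big|\frac1t\log|DS_t(q)\delta|-\lambda_0\varepsilon^2\Big|\le c_1\varepsilon^3 .
$$

To describe $\lambda_0$ near the threshold, define

$$
U=\frac{2e^{-\alpha}}{\Gamma(1-\alpha)\Gamma(1+\alpha)}\int_0^\infty\Big(1+\frac\alpha t\Big)^{\alpha}e^{-2t}dt,\qquad M=\frac{3\pi^2(1-\alpha^2)^2U^2}{\sigma^2R(\alpha)\sin^2\pi\rho},
$$

$$
g_M(p)=\exp\Big(-\int_0^{p^2}\frac{(1+u)\,du}{u^2+u+M}\Big),\qquad \ell(M)=\frac{M}{\int_{\mathbb R}g_M\,dp}\int_{\mathbb R}\frac{p^2g_M(p)}{p^4+p^2+M}\,dp .
$$

All these quantities are positive.

**Theorem 2.** *Fix $\alpha\in(0,1)$, $\dot\gamma_a,\nu,K>0$ and $0<d<1/2$. As $C\uparrow\alpha/2$ subject to $\operatorname{dist}(\rho,\mathbb Z)\ge d$,*

$$
\Omega^2\lambda_0=\tfrac12B^2R(\alpha)\,\ell(M)+o(1). \tag{3}
$$

*In particular, $\lambda_0>0$ for all such $C$ close enough to $\alpha/2$.*

**Theorem 3.** *There is an absolute constant $c_*>0$ with the following property. Let $|C|\le1$ and $\varepsilon>0$, and suppose that either*

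1. *$K=0$ and $\dot\gamma_a\le c_*\nu$, or*
2. *$\dot\gamma_a\le c_*\varepsilon$, with any $K$ and any noise path.*

*Then $\limsup_{t\to\infty}t^{-1}\log\|DS_t(q)\|\le0$ for Lebesgue almost every $q$.*

**Corollary (noise-induced chaos).** *Let $\alpha\in(0,1)$, $K>0$ and $0<\dot\gamma_a\le c_*\nu$. There is an open set of pairs $(C,\varepsilon)$ on which (1) has a positive Lyapunov exponent almost surely from every initial state, while with the noise removed it has no positive exponent from almost every initial state. The values of $C$ that occur have density one at $\alpha/2$ from the left.*

*Proof.* The constants in Theorem 1 are locally uniform in $C$ away from $2\rho\in\mathbb Z$. Theorems 1–3 therefore give the open set. Near the threshold, $\Omega\rho$ is a smooth function of $\Omega$ tending to $\alpha$, and $\alpha/2-C=(1-\sqrt{1-\Omega^2})/(2B)$. Hence the condition $\operatorname{dist}(\rho,\mathbb Z)\ge d$ excludes a set of density $2d$, and $d$ is arbitrary. ∎

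Below, constants implied by $\lesssim$ do not depend on $t$, $\varepsilon$ or the initial data.

### 2.3 Loss of memory in the strain

Let $\mathcal W=1+(\sum_j\Phi_j^2)^{1/2}$ and $\|g\|=\sup|g|/\mathcal W$, and set

$$
P_t^\omega g(X)=\mathbb E_X\big[e^{-i\omega s(t)}g(X_t)\big].
$$

**Lemma 1.** *Let $K>0$.*

*(a) For each $\omega_0>0$ there is $c_0>0$ such that $\|P^\omega_tg\|\lesssim e^{-c_0t}\|g\|$ uniformly in $|\omega|\ge\omega_0$. The same holds for $\omega=0$ if $\langle g\rangle=0$.*

*(b) $R$ is continuous and positive on $\mathbb R\setminus\{0\}$, and $R(\omega)\lesssim1+\omega^{-2}$. Moreover $0<\sigma^2<\infty$ and $\omega^2R(\omega)\to2/\sigma^2$ as $\omega\to0$.*

*Proof.* Successive brackets of $\partial_{\Phi_j}$ with the drift of $(X,s)$ generate $\partial_z$, $\cos z\,\partial_s$ and $\sin z\,\partial_s$. By Hörmander's theorem [20], $(X,s)$ has smooth transition densities. So for starting points in some open set $O$, the density of $(X_1,s(1))$ is bounded below on a fixed box.

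The law of $X_1$ is a nondegenerate Gaussian wrapped in $z$. Hence $O$ is reached at time one with probability bounded below from any compact set $\mathcal K$. For $X\in\mathcal K$, the law of $(X_2,s(2))$ therefore dominates a fixed multiple of a law in which $s(2)$ contains an independent uniform summand of fixed width. The characteristic function of this summand has modulus at most $1-\mathrm{const}\cdot\min(1,\omega^2)$. Consequently, if $|g|\le\tilde g$ and $\tilde g\ge1$,

$$
|P_2^\omega g|\le P_2^0\tilde g-p_\omega\mathbf 1_{\mathcal K},\qquad p_\omega=\mathrm{const}\cdot\min(1,\omega^2)\le1 .
$$

Also $P_2^0\mathcal W\le\vartheta\mathcal W+b_0$ with $\vartheta<1\le b_0$. Following the choice of weights in [21], take $\mathcal K=\{\mathcal W\le2b_0/(1-\vartheta)\}$ and $\mathcal W_\omega=1+p_\omega\mathcal W/(2b_0)$. For $|g|\le\mathcal W_\omega$,

$$
|P_2^\omega g|\le\mathcal W_\omega-\frac{(1-\vartheta)p_\omega}{2b_0}\mathcal W+\frac{p_\omega}2-p_\omega\mathbf 1_{\mathcal K}\le\Big(1-\frac{(1-\vartheta)p_\omega}{8b_0}\Big)\mathcal W_\omega .
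$$

Iteration proves (a) for $\omega\neq0$. For $\omega=0$, (a) is Harris' theorem: a drift inequality together with minorization on the sublevel sets of $\mathcal W$ gives exponential convergence in this norm [21].

Taking $g=1$ in the iteration gives

$$
|\langle e^{-i\omega s(t)}\rangle|\lesssim\exp\big(-c_2\min(1,\omega^2)\,t\big). \tag{4}
$$

This yields the continuity of $R$ and its upper bound. Since $\langle\gamma\rangle=0$, part (a) writes $s(t)$ as a martingale with stationary ergodic increments plus a term bounded in $L^2$. Hence $s(t)/\sqrt t$ converges in law to $N(0,\sigma^2)$ with $\sigma^2<\infty$. By (4) and dominated convergence,

$$
\omega^2R(\omega)=\int_0^\infty\langle\cos\omega s(u/\omega^2)\rangle\,du\longrightarrow\int_0^\infty e^{-\sigma^2u/2}du .
$$

The bound (4) also forces $\sigma^2>0$.

It remains to prove $R(\omega)>0$. The function $g=\int_0^\infty P_t^\omega1\,dt$ is smooth by hypoellipticity, and

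$$
e^{-i\omega s(t)}g(X_t)+\int_0^te^{-i\omega s(u)}du
$$

is a martingale. The integral has mean square $2R(\omega)t+O(1)$. Comparison with Itô's isometry gives $R(\omega)=\sum_jr_j\langle|\partial_{\Phi_j}g|^2\rangle$.

If this vanished, $g$ would depend on $z$ alone, and $(\nu+K\Phi)g'-i\omega\dot\gamma_a\sin z\,g=-1$ would hold for every $\Phi$. Then $g'=0$, and $z=0$ gives a contradiction. ∎

### 2.4 Expansion of the exponent: proof of Theorem 1

**Coordinates.** Define $\psi$ by $\tan(\theta/2)=\sqrt{(1-a)/(1+a)}\,\tan(\psi/2)$, continued so that $\theta-\psi$ is odd and $2\pi$-periodic. Then

$$
J(\psi):=\frac{d\theta}{d\psi}=\frac{\Omega}{1+a\cos\psi},\qquad 1-a\cos\theta=\Omega J .
$$

Put $I=\varphi+\kappa\theta$ and $q=(\psi,I)$, taken modulo the lattice generated by $(2\pi,2\pi\kappa)$ and $(0,2\pi)$. Since $1-\kappa B=A/a$, equation (2) becomes

$$
\dot q=-\gamma\,(\Omega,\kappa)+\varepsilon V(q),\qquad V=\sin\varphi\,\big(B/J,\,-A/a\big). \tag{5}
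$$

The shear now acts by translations, so tangent vectors obey $\dot\delta=\varepsilon DV(q)\delta$.

Let $Z(\psi)=e^{-i\kappa(\theta-\psi)}$, and let $v_n$ and $w_n$ be the Fourier coefficients of $Z$ and $Z/J$. They are real by symmetry and decay exponentially by analyticity. Since $e^{i\varphi}=e^{i(I-\kappa\psi)}Z$,

$$
V=\sum_{n\in\mathbb Z}V_n\sin\chi_n,\qquad V_n=\Big(Bw_n,-\frac Aav_n\Big),\qquad \chi_n=k_n\cdot q,\qquad k_n=(n-\kappa,1). \tag{6}
$$

When $\varepsilon=0$ we have $\dot\chi_n=-\omega_n\gamma$, where $\omega_n=\Omega(n+\rho)$.

**The coefficient.** For $\rho\notin\mathbb Z$ define, on functions of $\delta$,

$$
Qh(\delta)=\frac12\sum_nR(\omega_n)\,(k_n\cdot\delta)^2\,D^2h(\delta)[V_n,V_n]. \tag{7}
$$

On functions of the direction of $\delta$, this is a diffusion generator on the projective line. Its leading coefficient on the unit circle is $\frac12\sum_nR(\omega_n)(k_n\cdot\delta)^2(V_n\wedge\delta)^2$.

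This coefficient is positive. Indeed, for $\delta=(\xi,\zeta)\neq0$, at most one $k_n\cdot\delta$ vanishes. The numbers $V_n\wedge\delta$ are the Fourier coefficients of $(B\zeta/J+A\xi/a)Z$. If at most one of them were nonzero, this function would have constant modulus, forcing $\zeta=0$. Then $Z$ would be a single harmonic, which is false because $\kappa(\theta-\psi)$ is periodic and nonconstant.

The diffusion thus has a unique invariant law $\varpi$. Set

$$
\lambda_0=\int Q\log|\delta|\;d\varpi . \tag{8}
$$

Call $h$ *admissible* if $h-\log|\delta|$ is a smooth function on the projective line. Every admissible $h$ satisfies $\int Qh\,d\varpi=\lambda_0$, so

$$
\min Qh\le\lambda_0\le\max Qh. \tag{9}
$$

By the Fredholm alternative, some admissible $h$ has $Qh\equiv\lambda_0$. Fix this $h$.

The next lemma includes an error term that is needed in Section 3. Write $\mathcal W_n^*=\sup_{n\le t\le n+1}\mathcal W(X_t)$.

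**Lemma 2.** *Under the hypotheses of Theorem 1, let $\delta_t\ne0$ be adapted and satisfy $\dot\delta=\varepsilon(DV(q_t)\delta+e_t)$, where $|e_t|\le\eta|\delta_t|$ and $0\le\eta\le1$. There is a martingale $N$ with $N_0=0$ and $|N_{n+1}-N_n|\lesssim\mathcal W_n^*$ such that*

$$
\Big|\log\frac{|\delta_t|}{|\delta_0|}-\lambda_0\varepsilon^2t-N_t\Big|\lesssim\mathcal W(X_0)+\mathcal W(X_t)+(\varepsilon^3+\varepsilon\eta)\int_0^t\mathcal W(X_u)\,du . \tag{10}
$$

*Proof.* For $e=0$, the generator of $(X,q,\delta)$ is $L_0+\varepsilon L_1$. Here $L_0$ generates $X$ and the translations in (5), and $L_1=V\cdot\nabla_q+DV\delta\cdot\nabla_\delta$.

Let $e^{ik\cdot q}$ be a harmonic of the torus, with frequency $\omega=k\cdot(\Omega,\kappa)$. By Lemma 1(a),

$$
L_0\Big(e^{ik\cdot q}\int_0^\infty P_t^\omega g\,dt\Big)=-e^{ik\cdot q}g, \tag{11}
$$

provided that $\omega\ne0$, or that $\omega=0$ and $\langle g\rangle=0$. This identity is meant in the martingale sense and follows from the Markov property. The product rule applies to it, because $q$ and $\delta$ have absolutely continuous paths.

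Put $\tau_n(\delta)=(k_n\cdot\delta)\,V_n\cdot\nabla h$ and $g_n=\int_0^\infty P_t^{\omega_n}1\,dt$. Then $L_0h=0$ and $L_1h=\sum_n\tau_n\cos\chi_n$. By (11), the function

$$
h_1=\sum_n\tau_n\operatorname{Re}(g_ne^{i\chi_n})
$$

solves $L_0h_1=-L_1h$. Next,

$$
L_1h_1=\sum_{n,l}\Big[(k_n\cdot V_l)\,\tau_n\sin\chi_l\,\operatorname{Re}(ig_ne^{i\chi_n})+(k_l\cdot\delta)(V_l\cdot\nabla\tau_n)\cos\chi_l\,\operatorname{Re}(g_ne^{i\chi_n})\Big].
$$

The part independent of $q$ comes from $l=n$. It equals

$$
\frac12\sum_n\operatorname{Re}g_n\,\big[(k_n\cdot\delta)V_n\cdot\nabla\tau_n-(k_n\cdot V_n)\tau_n\big]=\frac12\sum_n\operatorname{Re}g_n\,(k_n\cdot\delta)^2D^2h[V_n,V_n].
$$

Since $\langle\operatorname{Re}g_n\rangle=R(\omega_n)$, its mean is $Qh=\lambda_0$.

The other harmonics have frequencies $\pm\Omega(n-l)$ with $n\ne l$, or $\pm\Omega(n+l+2\rho)$. These are bounded away from zero because $2\rho\notin\mathbb Z$. Applying (11) term by term gives $h_2$ with $L_0h_2=\lambda_0-L_1h_1$.

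The bounds in Lemma 1(a) are uniform over these frequencies, and the $V_n$ decay exponentially. So all the series converge, and $h_1$, $h_2$ and their first derivatives $\nabla_q$ and $|\delta|\nabla_\delta$ are $O(\mathcal W)$. For $\tilde h=h+\varepsilon h_1+\varepsilon^2h_2$ we obtain

$$
(L_0+\varepsilon L_1)\tilde h=\lambda_0\varepsilon^2+\varepsilon^3L_1h_2 .
$$

The term $e_t$ adds $O(\varepsilon\eta\mathcal W)$ to this drift. Let $N$ be the martingale part of $\tilde h(X_t,q_t,\delta_t)$. Both claims follow, since $\tilde h-\log|\delta|=O(\mathcal W)$ and $\log|\delta_t|$ is uniformly Lipschitz in $t$. ∎

Now take $\eta=0$. The increments of $N$ are bounded in $L^2$, so $N_n/n\to0$ almost surely. Also $\mathcal W(X_n)/n\to0$, and $n^{-1}\int_0^n\mathcal W\,du\to\langle\mathcal W\rangle$. Dividing (10) by $t=n$ and interpolating between integer times proves Theorem 1. ∎

### 2.5 Sign of the exponent: proof of Theorem 2

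As $C\uparrow\alpha/2$, we have $\Omega\to0$, $\kappa\to\alpha$ and $\Omega\rho\to\alpha$. It suffices to treat sequences along which $\rho$ converges modulo one. Constants here may depend on $d$ but not on $\Omega$. We first find the limit of $\Omega^2Q$ and then show that its exponent is positive.

Fix $\delta=(\xi,\zeta)$ and write

$$
\Omega(k_n\cdot\delta)V_n=\Big(Bb_n,-\frac Aa\tilde b_n\Big).
$$

Let $u_n$ be the Fourier coefficients of $JZ$. Since $J$ is positive with mean one, $|u_n|\le1$. From $(-i\partial_\psi-\kappa)Z=-\kappa JZ$ we get $(n-\kappa)v_n=-\kappa u_n$, and hence

$$
\tilde b_n=\Omega(\zeta v_n-\kappa\xi u_n).
$$

The same identity shows that the $b_n$ are the Fourier coefficients of

$$
b=\Pi Z,\qquad \Pi(\psi)=\zeta(1+a\cos\psi)+\xi(ia\sin\psi-\kappa\Omega).
$$

Split the indices into $\mathcal R=\{n:|\omega_n|\le\alpha/2\}$ and its complement. Off $\mathcal R$, the weights $R(\omega_n)$ are bounded. On $\mathcal R$,

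$$
|n|\gtrsim\Omega^{-1},\qquad R(\omega_n)\lesssim\frac1{\Omega^2(n+\rho)^2}. \tag{12}
$$

We also use $\sum_{n\in\mathbb Z}(n+\rho)^{-2}=\pi^2/\sin^2\pi\rho$, which stays bounded.

**Step 1: the first component.** The measure $J\,d\psi/2\pi$ concentrates at $\psi=\pi$, so $Z\to e^{i\alpha\psi}$ pointwise on $(-\pi,\pi)$. Also $\Pi\to\zeta(1+\cos\psi)+i\xi\sin\psi$ in $C^1$. Thus $b$ converges in $L^2$. Each fixed $n$ is eventually outside $\mathcal R$ and has $\omega_n\to\alpha$. Parseval's identity then gives

$$
\sum_{n\notin\mathcal R}R(\omega_n)b_n^2\to\tfrac12R(\alpha)(\xi^2+3\zeta^2).
$$

The limit of $\Pi$ vanishes at $\pi$, so $\int J|\Pi|\,d\psi\to0$. Hence $b'=\Pi'Z-i\kappa(J-1)\Pi Z$ converges in $L^1$. The Riemann–Lebesgue lemma gives $\sup_{n\in\mathcal R}|nb_n|\to0$, so $b_n=o(\Omega)$ uniformly on $\mathcal R$. By (12),

$$
\sum_{n\in\mathcal R}R(\omega_n)b_n^2\to0 .
$$

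**Step 2: the second component.** We have $\sum v_n^2=1$ and $\sum u_n^2\le\max J\le2/\Omega$. Therefore

$$
\sum_{n\notin\mathcal R}R(\omega_n)\tilde b_n^2=O(\Omega).
$$

On $\mathcal R$ we have $v_n=-\kappa u_n/(n-\kappa)=O(\Omega)$. To evaluate $u_n$ when $n+\rho$ stays bounded, substitute $\psi=\pi+\Omega t$ in

$$
u_n=\frac1{2\pi}\int_0^{2\pi}J\,e^{-i\kappa\theta-i(n-\kappa)\psi}d\psi .
$$

Then $\Omega J\to2/(1+t^2)$, with a dominating bound of the same form. Also $\theta\to\pi+2\arctan t$ and $\Omega(n-\kappa)=\omega_n-\kappa\to-\alpha$. It follows that

$$
(-1)^nu_n\to\frac1\pi\int_{\mathbb R}e^{i\alpha t}(1-it)^{\alpha-1}(1+it)^{-\alpha-1}dt .
$$

The product of the two powers is the characteristic function of the difference of independent Gamma variables with shapes $1-\alpha$ and $1+\alpha$. By Fourier inversion, the limit is twice the density of that difference at $-\alpha$, which equals $U$.

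Lemma 1(b) and dominated convergence now give

$$
\sum_{n\in\mathcal R}R(\omega_n)\tilde b_n^2\to\frac{2\pi^2\alpha^2U^2}{\sigma^2\sin^2\pi\rho}\,\xi^2 .
$$

**Step 3: the limiting operator.** The mixed sum $\sum R(\omega_n)b_n\tilde b_n$ tends to zero, by Cauchy–Schwarz applied separately on and off $\mathcal R$. The coefficients of $Q$ are quadratic forms in $\delta$, so the convergence is uniform on the unit circle:

$$
\Omega^2Q\to\frac12\big[\beta(\xi^2+3\zeta^2)\partial_\xi^2+\mu^2\xi^2\partial_\zeta^2\big],\qquad \beta=\frac{B^2R(\alpha)}2,\quad \mu^2=\frac{2\pi^2A^2\alpha^2U^2}{\sigma^2\sin^2\pi\rho}.
$$

Put $\zeta=\mu Y/\sqrt\beta$. Since $A\alpha/B=(1-\alpha^2)/2$, we have $3\mu^2/\beta=M$. The limit is therefore $\beta\hat Q$, where

$$
\hat Q=\tfrac12\big[\xi^2(\partial_\xi^2+\partial_Y^2)+MY^2\partial_\xi^2\big].
$$

**Step 4: positivity.** The operator $\hat Q$ is nondegenerate on the projective line. On functions of $p=\xi/Y$, with $\Delta=p^4+p^2+M$,

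$$
\hat Qf=\tfrac12(\Delta f''+2p^3f')=\frac{(\Delta g_Mf')'}{2g_M},\qquad\text{since}\quad \frac{g_M'}{g_M}=-\frac{2p(1+p^2)}{\Delta}.
$$

Because $g_M\sim\mathrm{const}\cdot p^{-2}$, the boundary terms at $p=\pm\infty$ cancel. The invariant law is thus proportional to $g_M\,dp$.

The function $\hat h=\frac12\log(\xi^2+Y^2)$ is harmonic, so

$$
\hat Q\hat h=\frac M2\,\frac{1-p^2}{(1+p^2)^2}=\frac M2\,\frac d{dp}\Big(\frac p{1+p^2}\Big).
$$

Integration by parts gives

$$
\int\hat Q\hat h\;g_M\,dp=M\int\frac{p^2g_M}{\Delta}\,dp .
$$

The mean of $\hat Q\hat h$ is therefore $\ell(M)>0$.

Choose an admissible $h$ with $\hat Qh\equiv\ell(M)$, at the limiting value of $M$. Then $\Omega^2Qh\to\beta\ell(M)$ uniformly, and (9) proves (3). Finally, $M$ stays in a compact subset of $(0,\infty)$, on which $\ell$ is continuous and positive. ∎

### 2.6 Absence of chaos: proof of Theorem 3

In case 1, write the state as the image of a new variable under the flow of $F$ for time $-(\dot\gamma_a/\nu)\cos z$. This removes $\gamma F$ from (2) and replaces $G$ by its pullback, which is within $O(c_*)$ of $G$ in $C^1$. The change of variables is uniformly bi-Lipschitz. In case 2 no change is needed.

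In both cases, after rescaling time by $\varepsilon$, the vector field is $G+O(c_*)$ in $C^1$, uniformly in time. Take $c_*$ small.

The strip $\mathcal U_+=\{|\varphi|\le\pi/3\}$ is forward invariant. Every orbit enters it unless it stays forever in $\mathcal U_-=\{|\varphi-\pi|\le\pi/3\}$. The divergence is at least $1/4$ on $\mathcal U_-$, so the exceptional orbits form a null set. It therefore suffices to consider orbits starting in $\mathcal U_+$ at an integer time, which we call $0$.

Use the tangent coordinates $u=\delta\theta+B\,\delta\varphi$ and $w=\delta\varphi$. Then

$$
\dot u=O(c_*)|\delta|,\qquad \dot w=-\cos\varphi\;w+O(c_*)|\delta| .
$$

Since $\cos\varphi\ge1/2$, the cone $|w|\le|u|/2$ is invariant. Inside it, $|\delta\theta|\ge|u|/2$ and $\frac d{dt}\log|u|=O(c_*)$.

Let $e(t)$ be the solution starting from $(u,w)=(1,0)$. Write any other solution as $\delta=\beta_1e+\beta_2e_u\,(0,1)$, so that $\beta_2=\det(e,\delta)/e_u^2$. The logarithmic derivative of $\beta_2$ is the divergence plus $O(c_*)$, hence at most $-1/4$. Also $\dot\beta_1=O(c_*)\beta_2$. Both coefficients are therefore bounded, and

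$$
\|DS_t\|\lesssim e_u\lesssim\partial\theta_t/\partial\theta_0 .
$$

The last derivative is positive and integrates to $2\pi$ over each circle $\varphi_0=\mathrm{const}$. Thus

$$
\sup_{t\ge0}\int_{\mathcal U_+}\|DS_t(q)\|\,dq<\infty. \tag{13}
$$

By Markov's inequality and the Borel–Cantelli lemma, $\|DS_n(q)\|\le n^2$ eventually, for almost every $q$. The derivative changes by a bounded factor between integer times, so the theorem follows. ∎

### 2.7 The 0–1 test

For a series $f_j$ and a frequency $c\in(0,\pi)$, the test computes

$$
M_c(n)=\lim_{T\to\infty}\frac1T\sum_{j=1}^T\Big|\sum_{l=j+1}^{j+n}f_le^{ilc}\Big|^2,\qquad K_c=\lim_{n\to\infty}\frac{\log M_c(n)}{\log n}.
$$

The value $K_c=1$ is read as chaos.

**Proposition.** *Let $\varepsilon=0$, $0<a<1$ and $K>0$, with $X$ stationary and $\psi(0)$ independent and uniform. Let $f_j=f(\theta(j))$, where $f$ is bounded, measurable and not almost everywhere constant, for example $x\bmod\pi$. Then $\|DS_t\|$ is bounded in time, yet for all but finitely many $c$ we have $K_c=1$ almost surely.*

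*Proof.* By (5), $S_t$ is conjugate to a translation by a fixed diffeomorphism, which gives the first claim.

By Lemma 1(a), $(X,\psi)$ is stationary and mixing, so $M_c(n)$ equals the corresponding expectation. Let $\hat f_l$ be the Fourier coefficients of $f$ as a function of $\psi$. The covariance at lag $j$ is $\sum_{l\ne0}|\hat f_l|^2\langle\cos l\Omega s(j)\rangle$, which decays exponentially by (4).

Hence $M_c(n)=n\Lambda(c)+O(1)$, where the spectral density $\Lambda\ge0$ is real analytic and periodic. Its mean is $\operatorname{Var}f>0$, so it has finitely many zeros. ∎

## 3 Complexity of the blood flow system

### 3.1 Recurrence entropy

Place two cells, with independent uniformly distributed initial states, in the same realization of the flow. Let $RR_T(\eta)$ be the probability, over the initial states only, that they remain within distance $\eta$ throughout $[0,T]$. This is the probability of an initial diagonal line of length $T$ in their cross-recurrence plot. In analogy with the correlation entropy of [19], define

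$$
H_R=\sup_{\eta>0}\,\liminf_{T\to\infty}\Big(-\frac1T\log RR_T(\eta)\Big).
$$

Suppose the torus is partitioned into $n$ sets whose images have diameter at most $\eta$ throughout $[0,T]$. Cauchy–Schwarz then gives $RR_T(\eta)\ge1/n$. So $H_R$ is a lower bound for the topological entropy along the noise path.

### 3.2 Complexity with and without noise

**Theorem 4.** *Under either hypothesis of Theorem 3, $H_R=0$. Under the hypotheses of Theorem 1, if $\lambda_0>0$ and $\varepsilon$ is small enough, then $H_R>0$ almost surely.*

*Proof.* For the first claim, use the variables of Section 2.6. Integrating (13) along segments gives, for small displacements $\delta$,

$$
\int_{|\varphi|\le\pi/6}\operatorname{dist}\big(S_n(q),S_n(q+\delta)\big)\,dq\lesssim|\delta| .
$$

Sum over $n\le T$ and apply Markov's inequality. If $|\delta|$ is at most a small multiple of $\eta/T$, then at least half of these points $q$ stay $\eta$-close to their partners throughout $[0,T]$. Thus $RR_T(\eta)\gtrsim(\eta/T)^2$, and $H_R=0$.

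For the second claim, use the coordinates (5) and put $\lambda=\lambda_0\varepsilon^2$. Until it first exceeds a small $\eta$, the difference $\delta_t$ of two orbits satisfies the equation of Lemma 2 with $|e_t|\lesssim\eta|\delta_t|$. After that time, continue $\delta_t$ with $e_t=0$.

For integer $T$, let $Y_T=(\sum_{n<T}(\mathcal W_n^*)^2)^{1/2}$. This is at most $\sqrt T$ plus a seminorm of the Gaussian path $(\Phi_1,\dots,\Phi_m)$. The seminorm has mean $O(\sqrt T)$. Its weak variance is bounded because the correlations decay exponentially. Gaussian concentration [22] gives constants $b_*,c_3>0$, independent of $\varepsilon$ and $\eta$, with

$$
\mathbb P(Y_T>b_*\sqrt T)\le e^{-c_3T}.
$$

Choose $\varepsilon$, and then $\eta$, so small that on the event $Y_T\le b_*\sqrt T$ the right side of (10), including its constant, is at most $\lambda T/4+O(\sqrt T)$.

Consider a pair with $|\delta_0|\ge e^{-\lambda T/4}$ that stays $\eta$-close until time $T$. On this event, (10) forces $N_T\le-\lambda T/4$ for large $T$. On the same event, the total and predictable quadratic variations of $(N_n)_{n\le T}$ are $O(T)$.

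The inequality of Bercu and Touati [23, Theorem 2.1] states that, for a square-integrable martingale,

$$
\mathbb P\big(|N_T|\ge u,\ \text{the two variations sum to at most } v\big)\le2e^{-u^2/2v}.
$$

So the probability that the pair stays close is exponentially small in $T$, uniformly over such pairs. The remaining pairs have measure $O(e^{-\lambda T/2})$.

By Fubini's theorem, $\mathbb E\,RR_T(\eta)\lesssim e^{-c_4T}$ for some $c_4>0$. Markov's inequality and the Borel–Cantelli lemma give $H_R\ge c_4/2$ almost surely. ∎

## 4 Conclusion

We have proved that phase noise can make the RBC system chaotic, for every aspect ratio and every noise strength $K>0$. For weak elasticity the Lyapunov exponent is $\lambda_0\varepsilon^2+O(\varepsilon^3)$, and (3) gives $\lambda_0$ near the tumbling threshold. At small strain amplitude, removing the noise removes the positive exponent and reduces the recurrence entropy to zero. This replaces the numerical evidence for noise-induced chaos in [8] by a proof that is not restricted to particular shapes or noise strengths.

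Noise does not always produce chaos. At low shear no noise strength does so, and the 0–1 test can return $1$ when the motion is conjugate to a rigid translation.

The chaotic region found here is asymptotic. It depends on $K$ and requires weak elasticity and a viscosity ratio near the threshold. We have not determined the sign of the exponent in the resonance windows $\rho\approx n\in\mathbb Z$, for tank-treading cells at high shear, or at the particular material constants simulated in [8].
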